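\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\Gal{\mathrm{Gal}}
\def\ab{\mathrm{ab}}
\def\ur{\mathrm{ur}}

\title[Siegel's lemma over infinite abelian extensions]{Siegel's lemma over infinite abelian extensions: an obstruction and applications to cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following Gaudron and R\'emond, an algebraic extension of $\Q$ is a \emph{Siegel field} if Siegel's lemma holds over it with a constant depending only on the dimension. We prove that an infinite abelian extension of a number field is not a Siegel field, unless possibly when almost every prime has infinite ramification index.

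This decides the question for $\Q(\mu_{\ell^\infty})$, for all $\Z_\ell$-extensions, and more generally for all abelian extensions which are pro-$\ell$, or tame, or ramified at finitely many primes. The field $\Q^\ab$ itself is not covered.
\end{abstract}

\maketitle

\section*{Introduction}

Denote by $h_2$ the absolute logarithmic height of vectors and of linear subspaces of $\bar{\Q}^N$, defined with the Euclidean norm at the archimedean places. When $F$ is a number field, Siegel's lemma in the form given by Bombieri and Vaaler~\cite{BV} says that any $n$-dimensional subspace $V\subset F^N$ has a basis $x_1,\ldots,x_n$ with
\begin{equation}\label{eq:siegel}
h_2(x_1)+\cdots+h_2(x_n)\leq h_2(V)+c_n,
\end{equation}
where $c_n$ depends only on $n$ and on the root discriminant of $F$. Roy and Thunder~\cite{RT1} showed that a dependence on the discriminant cannot be avoided. On the other hand, by Roy--Thunder~\cite{RT2} and Zhang~\cite{Zh}, the constant depends only on $n$ if the $x_i$ may be chosen in $\bar{\Q}^N$.

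\medskip

This led Gaudron and R\'emond~\cite{GR} to the problem of determining the fields $L\subset\bar{\Q}$ over which \eqref{eq:siegel} holds, for all subspaces $V\subset L^N$, with constants $c_n=c_n(L)$. They call these \emph{Siegel fields}. Number fields, Hilbert class field towers and $\bar{\Q}$ are examples. In the other direction, they prove that a Siegel field of infinite degree contains infinitely many elements of bounded height (\cite[Corollaire~1.2]{GR}, see also~\cite{PTW}). Together with a theorem of Bombieri and Zannier~\cite{BZ}, this excludes for instance the infinite abelian extensions of bounded exponent.

\medskip

These criteria say nothing about the most familiar infinite extensions. The root discriminant is unbounded in $\Q(\mu_{\ell^\infty})$, so the geometry of numbers gives no uniform constant. This field also has infinitely many elements of height zero, so the known obstruction is absent. To our knowledge, it was not known for any cyclotomic field of infinite degree whether it is a Siegel field. The difficulty is that a subspace with no small vector over its field of definition might acquire one much higher in the tower, as it always does over $\bar{\Q}$.

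\subsection*{Abelian extensions and the Hermite constant}

We shall see that \eqref{eq:siegel} already fails for planes in $L^4$.

\begin{definition}\normalfont
For a field $L\subset\bar{\Q}$, we let
\[\gamma(L):=\sup_{V}\left(\inf_{x\in V\setminus\{0\}}h_2(x)-\frac12h_2(V)\right)\in[0,+\infty],\]
where $V$ ranges over the $2$-dimensional subspaces of $L^4$.
\end{definition}

This is a logarithmic Hermite constant. If $L$ is a Siegel field, then $\gamma(L)\leq c_2(L)/2$ is finite.

Let $L$ be an abelian extension of a number field $K$. We denote by $\mathcal{P}(L/K)$ the set of primes $\mathfrak{p}$ of $K$ which have finite ramification index in $L$ and satisfy $K_\mathfrak{p}=\Q_p$. Here and below, $p$ is the residue characteristic of $\mathfrak{p}$. Our main result is the following.

\begin{theorem}\label{tm:main}
Let $L$ be an infinite abelian extension of a number field $K$. Then
\[\gamma(L)\geq\frac{1}{24\,[K:\Q]}\sum_{\mathfrak{p}\in\mathcal{P}(L/K)}\frac{\log p}{p}.\]
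In particular, $L$ is not a Siegel field if the series $\sum_\mathfrak{p}(\log N\mathfrak{p})/N\mathfrak{p}$, taken over the primes of $K$ with finite ramification index in $L$, diverges.
\end{theorem}

The ramification indices need not be bounded, and nothing is required of the residue degrees. In contrast, the lower bounds of~\cite{BZ} involve only the primes of finite local degree, and $\Q(\mu_{\ell^\infty})$ has no such prime. We obtain a complete answer for several classes of fields.

\begin{corollary}\label{cor:list}
Let $L$ be an abelian extension of a number field $K$. Assume one of the following holds:
\begin{enumerate}
\item $L/K$ is unramified on a set of primes of positive Dirichlet density,
\item $\Gal(L/K)$ is a pro-$\ell$ group for some prime $\ell$,
\item $L/K$ is tamely ramified at all finite places,
\item $L\subset K(\mu_{p^{n(p)}}:p\ \text{prime})$ for some sequence of integers $n(p)\geq0$.
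\end{enumerate}
Then $L$ is a Siegel field if and only if $[L:K]$ is finite.
\end{corollary}

Theorem~\ref{tm:main} falls short of treating all abelian extensions. It gives no information on $\Q^\ab$, where every prime is infinitely ramified, and we leave that case open. We come back to this in \S\ref{sec:scope}.

\subsection*{Approximating adeles by algebraic numbers}

We deduce Theorem~\ref{tm:main} from a statement of inhomogeneous approximation. The formula defining the Weil height $h$ makes sense for any element of the ring of adeles $\A_F$ of a number field $F$, see \S\ref{sec:notation}.

\begin{definition}\normalfont
The \emph{covering radius} of a field $L\subset\bar{\Q}$ is
\[r(L):=\sup_{F\subset L}\ \sup_{a\in\A_F}\ \inf_{\alpha\in L}h(\alpha-a),\]
where $F$ ranges over the number fields contained in $L$.
\end{definition}

\begin{theorem}\label{tm:radius}
Let $L$ be an infinite abelian extension of a number field $K$. Then
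\[r(L)\geq\frac{1}{12\,[K:\Q]}\sum_{\mathfrak{p}\in\mathcal{P}(L/K)}\frac{\log p}{p}.\]
\end{theorem}

Here is the idea of the proof. Each $\mathfrak{p}\in\mathcal{P}(L/K)$ provides an element $\sigma_\mathfrak{p}\in\Gal(L/K)$, of Frobenius or inertia type, which satisfies a congruence at \emph{all} the places above $\mathfrak{p}$. These are the congruences used by Amoroso and Dvornicich~\cite{AD} and by Amoroso and Zannier~\cite{AZ} to bound heights from below in abelian extensions. We use many primes at once, by considering the conjugates of $\alpha$ under all the subproducts of finitely many $\sigma_\mathfrak{p}$. The congruences are inserted in a generalized Vandermonde determinant, as in the proof by Cantor and Straus~\cite{CS} of Dobrowolski's theorem, and each prime contributes a constant times $(\log p)/p$ per conjugate.

If $\alpha$ approximates an adele $a\in\A_F$ too well, these conjugates must therefore satisfy a polynomial relation over $F$. Its degree is bounded independently of $F$ and of the degree of $\alpha$. The two highest homogeneous parts of the relation then give a linear condition on $a$ in which $\alpha$ no longer appears. Finally, an averaging argument of Minkowski--Hlawka type shows that most adeles satisfy no such condition when the root discriminant of $F$ is large.

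\subsection*{Organization of the paper}
Section~\ref{sec:adeles} collects the estimates we need on heights of adeles and reduces Theorem~\ref{tm:main} to Theorem~\ref{tm:radius}. The relation between conjugates is constructed in Section~\ref{sec:relations}, and Theorem~\ref{tm:radius} is proved in Section~\ref{sec:proof}. Section~\ref{sec:applications} contains the proof of Corollary~\ref{cor:list} and a discussion of the hypotheses.

\section{Height inequalities for adeles}\label{sec:adeles}

\subsection{Heights}\label{sec:notation}
Let $F$ be a number field, with ring of integers $\mathcal{O}_F$ and discriminant $\Delta_F$. For a place $v$ of $F$, the absolute value $|\cdot|_v$ extends the usual real or $p$-adic absolute value of $\Q$, and we set $w_v:=[F_v:\Q_v]/[F:\Q]$. We let $\epsilon_v=1$ if $v$ is archimedean and $\epsilon_v=0$ otherwise, so that $\sum_vw_v\epsilon_v=1$.

For $x\in F^N\setminus\{0\}$ we have $h_2(x)=\sum_vw_v\log\|x\|_v$, where $\|\cdot\|_v$ is the Euclidean norm if $v$ is archimedean and the maximum norm otherwise. The height of a subspace is the height of its vector of Pl\"ucker coordinates.

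For $a=(a_v)_v\in\A_F$, we let
\[h(a):=\sum_vw_v\log^+|a_v|_v.\]
This does not change if $a$ is viewed in $\A_M$ for a finite extension $M$ of $F$. An automorphism $\sigma$ of $F$ acts on $\A_F=F\otimes_\Q\A_\Q$, and we have
\begin{equation}\label{eq:basic}
h(\sigma a)=h(a),\quad h(ab)\leq h(a)+h(b),\quad h\Big(\sum_{j=1}^ka_j\Big)\leq\sum_{j=1}^kh(a_j)+\log k.
\end{equation}
We say that $a$ is \emph{integral} if $|a_v|_v\leq1$ for all finite $v$. Every adele is the sum of an element of $F$ and of an integral adele.

\subsection{From Siegel's lemma to approximation}
The next lemma shows that Theorem~\ref{tm:radius} implies the inequality of Theorem~\ref{tm:main}. The passage from twisted heights to subspaces which it uses goes back to~\cite{RT1}.

\begin{lemma}\label{lm:reduction}
For any field $L\subset\bar{\Q}$, we have $r(L)\leq2\gamma(L)$.
\end{lemma}

\begin{proof}
Assume $\gamma(L)$ is finite and fix $t>2\gamma(L)$. Let $F\subset L$ be a number field and $a\in\A_F$. We look for $\alpha\in L$ with $h(\alpha-a)<t$, and we may assume $a$ is integral.

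For $n\geq1$, let $A_n:=\lfloor ne^t\rfloor$. As $\mathcal{O}_F$ is a lattice in $F\otimes\R$, there is $B_n\in\mathcal{O}_F$ with $|B_n-ne^ta_v|_v=O(1)$ at all archimedean places $v$. Let $V_n\subset L^4$ be the image of $L^2$ under
\[\iota_n(x,y):=(x,\,y,\,A_nx-B_ny,\,ny).\]
At a finite place, $\|\iota_n(x,y)\|_v=\max\{|x-a_vy|_v,|y|_v\}$, and the Pl\"ucker vector $\iota_n(1,0)\wedge\iota_n(0,1)$ has norm $1$. At an archimedean place, $n^{-1}\iota_n$ converges to the injective linear map $(x,y)\mapsto(0,0,e^t(x-a_vy),y)$ on $\C^2$. Therefore, as $n\to\infty$,
\[h_2(V_n)=2\log n+t+o(1)\quad\text{and}\quad h_2(\iota_n(x,y))=\log n+H(x,y)+o(1),\]
uniformly in $(x,y)\in L^2\setminus\{0\}$, where
\[H(x,y):=\sum_vw_v\log\big\|\big(e^{t\epsilon_v}(x-a_vy),\,y\big)\big\|_v\]
and the sum is over the places of $F(x,y)$.

Since $t/2+\gamma(L)<t$, the definition of $\gamma(L)$, applied to $V_n$ with $n$ large, gives a non-zero $(x,y)\in L^2$ with $H(x,y)<t$. The product formula gives $H(x,0)=t$, so $y\neq0$. For $\alpha:=x/y$ we get $h(\alpha-a)\leq H(\alpha,1)=H(x,y)<t$.
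\end{proof}

\subsection{The volume of a height ball}
Let $F$ be a number field of degree $D$. Denote by $\mu$ the Haar probability measure of the compact group $\mathcal{X}_F:=\A_F/F$. For $t\geq0$, let $\mathcal{B}_F(t)\subset\mathcal{X}_F$ be the image of the compact set $\{a\in\A_F:h(a)\leq t\}$.

\begin{lemma}\label{lm:volume}
For any $t\geq0$, we have
\[\mu(\mathcal{B}_F(t))\leq\frac{(6e^{3t})^D}{|\Delta_F|^{1/2}}\quad\text{and}\quad\#\{b\in F:h(b)\leq t\}\leq(48e^{3t})^D.\]
\end{lemma}

Sharper forms of the second bound are due to Loher and Masser~\cite{LM}.

\begin{proof}
Endow $\A_F$ with the product of the following measures: the Lebesgue measure at the real places, twice the Lebesgue measure at the complex places, and the Haar measure giving mass $1$ to the valuation ring at the finite places. The covolume of $F$ is then $|\Delta_F|^{1/2}$.

The integral over $F_v$ of $\max\{1,|x|_v\}^{-3[F_v:\Q_v]}$ equals $3$ if $v$ is real and $3\pi$ if $v$ is complex. If $v$ is finite with residue field of cardinality $q_v$, it equals
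\[1+\sum_{k\geq1}(q_v^k-q_v^{k-1})q_v^{-3k}\leq(1-q_v^{-2})^{-1}.\]
As $\zeta_F(2)\leq\zeta(2)^D$ and $\sqrt{3\pi}\,\zeta(2)<6$, we find
\begin{equation}\label{eq:vol}
\mathrm{vol}\{h\leq t\}\leq e^{3Dt}\int_{\A_F}e^{-3Dh(a)}\,da\leq(6e^{3t})^D.
\end{equation}
This gives the first bound.

Let $U$ be the set of integral adeles $u$ with $|u_v|_v<1/2$ at all archimedean places. Its volume is at least $1$. By the product formula, the sets $b+U$, $b\in F$, are pairwise disjoint. If $h(b)\leq t$, then $b+U\subset\{h\leq t+\log2\}$. The second bound thus follows from \eqref{eq:vol}.
\end{proof}

\subsection{Discriminants of abelian extensions}
We also need the following classical fact.

\begin{lemma}\label{lm:disc}
Let $K$ be a number field. When $F$ ranges over the finite abelian extensions of $K$, the root discriminant $|\Delta_F|^{1/[F:\Q]}$ tends to infinity with $[F:K]$.
\end{lemma}

\begin{proof}
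Fix $Y>1$. Ray class groups are finite, so only a finite number $n(Y)$ of characters of $\Gal(K^\ab/K)$ have a conductor of norm at most $Y$. By the conductor-discriminant formula~\cite[VII.11.9]{Ne}, the relative discriminant of $F/K$ is the product of the conductors of the characters of $\Gal(F/K)$. Hence $|\Delta_F|\geq Y^{[F:K]-n(Y)}$, and the lower limit of the root discriminant is at least $Y^{1/[K:\Q]}$.
\end{proof}

\section{Algebraic relations between conjugates}\label{sec:relations}

In this section, $L$ is an abelian extension of a number field $K$ and $G:=\Gal(L/K)$.

\subsection{Frobenius and inertia congruences}
We state the congruences of~\cite{AD,AZ} in a form which treats ramified and unramified primes together.

\begin{lemma}\label{lm:congruence}
Let $\mathfrak{p}\in\mathcal{P}(L/K)$. There are $\sigma_\mathfrak{p}\in G$ and $q\in\{1,p\}$, with $\sigma_\mathfrak{p}\neq1$ if $q=1$, such that
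\[|x^q-\sigma_\mathfrak{p}x|_v\leq p^{-q/p}\max\{1,|x|_v\}^q\max\{1,|\sigma_\mathfrak{p}x|_v\}\]
for all $x\in L$ and all places $v$ of $L$ above $\mathfrak{p}$.
\end{lemma}

\begin{proof}
The group $G$ is abelian and permutes transitively the places above $\mathfrak{p}$. It is thus enough to find $\sigma_\mathfrak{p}$ and $q$ for one such place $v$. As $K_\mathfrak{p}=\Q_p$, the local Kronecker--Weber theorem shows that $v$ comes from an embedding of $L$ in $\Q_p^\ur(\mu_{p^\infty})$, where $\Q_p^\ur$ is the maximal unramified extension of $\Q_p$. The ramification index is finite, so $L\subset\Q_p^\ur(\zeta)$ for a root of unity $\zeta$ of order $p^n$. We choose $n\geq0$ minimal.

If $n=0$, let $q:=p$ and let $\sigma_\mathfrak{p}$ be the restriction to $L$ of the Frobenius automorphism. Then $|x^p-\sigma_\mathfrak{p}x|_v\leq p^{-1}$ whenever $|x|_v\leq1$.

If $n\geq1$, let $q:=1$. By minimality of $n$, some automorphism of $\Q_p^\ur(\zeta)$ over $\Q_p^\ur(\zeta^p)$ restricts to an element $\sigma_\mathfrak{p}\neq1$ of $G$. This automorphism multiplies $\zeta$ by a $p$-th root of unity, and $\zeta$ generates the valuation ring of $\Q_p^\ur(\zeta)$ over that of $\Q_p^\ur$. Hence $|x-\sigma_\mathfrak{p}x|_v\leq p^{-1/(p-1)}\leq p^{-1/p}$ whenever $|x|_v\leq1$.

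In both cases the inequality holds when $|x|_v\leq1$. When $|x|_v>1$, we apply what precedes to $1/x$ and multiply by $|x^q\,\sigma_\mathfrak{p}x|_v$.
\end{proof}

\subsection{A basis of polynomials adapted to a prime}\label{sec:basis}
We now fix a finite set $S\subset\mathcal{P}(L/K)$ and elements $\sigma_\mathfrak{p}$, $\mathfrak{p}\in S$, as in Lemma~\ref{lm:congruence}. We let
\[\Sigma:=\Big\{\prod_{\mathfrak{p}\in S'}\sigma_\mathfrak{p}\ :\ S'\subset S\Big\}\subset G,\qquad s:=\#\Sigma,\qquad\Lambda_S:=\frac{1}{12\,[K:\Q]}\sum_{\mathfrak{p}\in S}\frac{\log p}{p}.\]
Different subsets $S'$ may give the same element of $\Sigma$.

For an integer $d\geq2$, let $\mathcal{M}:=\{0,\ldots,d\}^\Sigma$ and $N:=\#\mathcal{M}=(d+1)^s$. We use variables $X=(X_\sigma)_{\sigma\in\Sigma}$ and write $X^m:=\prod_\sigma X_\sigma^{m_\sigma}$. For $\beta\in L$, we let $\underline{\beta}:=(\sigma\beta)_{\sigma\in\Sigma}$.

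\begin{lemma}\label{lm:basis}
Let $\mathfrak{p}\in S$. There are a basis $(P_m)_{m\in\mathcal{M}}$ of the group $\bigoplus_{m\in\mathcal{M}}\Z X^m$ and real numbers $\theta_m$ such that
\[\frac1N\sum_{m\in\mathcal{M}}\theta_m\geq s\left(\frac{d}{12p}-1\right)\quad\text{and}\quad|P_m(\underline{\beta})|_v\leq p^{-\theta_m}\prod_{\sigma\in\Sigma}\max\{1,|\sigma\beta|_v\}^d\]
for all $\beta\in L$ and all places $v$ above $\mathfrak{p}$.
\end{lemma}

\begin{proof}
Assume first that $\sigma_\mathfrak{p}\neq1$. Consider the directed graph with vertex set $\Sigma$ and an arrow $\sigma\to\sigma_\mathfrak{p}\sigma$ whenever both ends lie in $\Sigma$. For every $\sigma\in\Sigma$, at least one of $\sigma_\mathfrak{p}^{\pm1}\sigma$ lies in $\Sigma$. The graph is thus a disjoint union of paths and cycles, each with at least two vertices. A component with $n$ vertices contains $\lfloor n/2\rfloor\geq n/3$ pairwise disjoint arrows. We can therefore choose at least $s/3$ pairwise disjoint arrows.

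For each chosen arrow, write $(Y,Z):=(X_\sigma,X_{\sigma_\mathfrak{p}\sigma})$ and replace the factor $Y^iZ^j$ of $X^m$ by
\[Y^{i-qk}(Y^q-Z)^kZ^j,\quad\text{where}\quad k:=\left\lfloor\frac{\min\{i,d-j\}}{q}\right\rfloor.\]
This polynomial has degree $i\leq d$ in $Y$ and $j+k\leq d$ in $Z$, and it differs from $Y^iZ^j$ by terms of smaller degree in $Y$. The resulting polynomials $P_m$ are thus obtained from the $X^m$ by a unitriangular change of basis.

By Lemma~\ref{lm:congruence}, the value of the new factor at $\underline{\beta}$ has absolute value at most
\[p^{-qk/p}\max\{1,|\sigma\beta|_v\}^d\max\{1,|\sigma_\mathfrak{p}\sigma\beta|_v\}^d.\]
We let $\theta_m$ be the sum of the numbers $qk/p$ over the chosen arrows. We have $qk/p\geq\min\{i,d-j\}/p-1$, and the mean value of $\min\{i,d-j\}$ for $0\leq i,j\leq d$ is
\[\frac{d(2d+1)}{6(d+1)}\geq\frac d4.\]
The number of chosen arrows lies between $s/3$ and $s$, so the lemma follows in this case.

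Assume now that $\sigma_\mathfrak{p}=1$, so that $q=p$. For each variable $Y=X_\sigma$, replace the factor $Y^i$ of $X^m$ by
\[Y^{i-pk}(Y^p-Y)^k,\quad\text{where}\quad k:=\left\lfloor\frac{\min\{i,d-i\}}{p}\right\rfloor.\]
This polynomial is monic of degree $i$. By Lemma~\ref{lm:congruence}, its value at $\sigma\beta$ has absolute value at most $p^{-k}\max\{1,|\sigma\beta|_v\}^{i+k}$, and $i+k\leq d$. We let $\theta_m$ be the sum of these integers $k$ over the $s$ variables. The mean value of $\min\{i,d-i\}$ is at least $(d-1)/4\geq d/12$, which concludes the proof.
\end{proof}

\subsection{Determinants of conjugates}\label{sec:det}
Let $F\subset L$ be a finite extension of $K$, let $a\in\A_F$ and let $\alpha\in L$. The fields $F$ and $M:=F(\alpha)$ are abelian over $K$, hence stable under $G$. We write $\underline{a}:=(\sigma a)_{\sigma\in\Sigma}\in\A_F^\Sigma$.

A subset $\mathcal{I}\subset\mathcal{M}$ is a \emph{lower set} if it is stable under decreasing the coordinates. A translation of the variables then acts on the span of the $X^m$, $m\in\mathcal{I}$, with determinant $1$.

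\begin{lemma}\label{lm:det}
Let $\mathcal{I}\subset\mathcal{M}$ be a lower set of cardinality $n\geq1$ such that the numbers $\underline{\alpha}^m$, $m\in\mathcal{I}$, are linearly independent over $F$. There are $\tau_1,\ldots,\tau_n\in\Gal(M/F)$ such that
\[\Theta:=\det\big(\tau_j(\underline{\alpha}^m)\big)_{1\leq j\leq n,\,m\in\mathcal{I}}\neq0.\]
Moreover, if $y_j:=\tau_j\underline{\alpha}-\underline{a}\in\A_M^\Sigma$, the following holds.
\begin{enumerate}
\item At every place $v$ of $M$, we have $\Theta=\det(y_{j,v}^m)_{j,\,m\in\mathcal{I}}$.
\item There are numbers $U_v\geq0$, almost all zero, such that
\[\log\big|\det(y_{j,v}^m)_{j,\,m\in\mathcal{J}}\big|_v\leq U_v\]
for every $\mathcal{J}\subset\mathcal{M}$ of cardinality $n$, and
\[\sum_vw_vU_v=\frac n2\log n+nsd\,h(\alpha-a).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix of conjugates of a basis of the Galois extension $M/F$ is invertible. The matrix of conjugates of $n$ linearly independent elements thus has rank $n$, which gives the $\tau_j$. The first item holds because $\mathcal{I}$ is a lower set and the translation vector $\underline{a}_v$ does not depend on $j$.

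The second item follows from Hadamard's inequality and from the ultrametric inequality, with
\begin{equation}\label{eq:U}
U_v:=\epsilon_v\frac n2\log n+d\sum_{j=1}^n\sum_{\sigma\in\Sigma}\log^+|\tau_j\sigma\alpha-(\sigma a)_v|_v.
\end{equation}
Indeed, $\tau_j$ fixes $\sigma a\in\A_F$. Hence $\tau_j\sigma\alpha-\sigma a=\tau_j\sigma(\alpha-a)$, and this adele has height $h(\alpha-a)$ by \eqref{eq:basic}.
\end{proof}

\subsection{Existence of a relation}
The point of the next proposition is that $d$ depends neither on $F$ nor on $\alpha$.

\begin{proposition}\label{prop:relation}
Let $0\leq R<\Lambda_S$. There is an integer $d\geq2$, depending only on $K$, $S$ and $R$, with the following property. For any finite extension $F\subset L$ of $K$, any $a\in\A_F$ and any $\alpha\in L$ with $h(\alpha-a)\leq R$, the numbers $\underline{\alpha}^m$, $m\in\mathcal{M}$, are linearly dependent over $F$.
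\end{proposition}

\begin{proof}
Choose $d\geq2$ so large that
\begin{equation}\label{eq:d}
R+\frac{\log(d+1)}{2d}+\frac{1}{d\,[K:\Q]}\sum_{\mathfrak{p}\in S}\log p<\Lambda_S.
\end{equation}
Subtracting the same element of $F$ from $a$ and from $\alpha$ changes neither $h(\alpha-a)$ nor the $F$-span of the $\underline{\alpha}^m$. We may thus assume $a$ is integral.

Suppose the $\underline{\alpha}^m$ are independent, and apply Lemma~\ref{lm:det} with $\mathcal{I}=\mathcal{M}$. We get $\Theta\in M^\times$ with $\log|\Theta|_v\leq U_v$ at every place $v$ of $M$.

We improve this bound when $v$ lies above a prime $\mathfrak{p}\in S$. Let $\beta_j:=\tau_j\alpha$. As $G$ is abelian, we have $\tau_j\underline{\alpha}=\underline{\beta_j}$. With the basis of Lemma~\ref{lm:basis}, this gives
\[\Theta=\pm\det\big(P_m(\underline{\beta_j})\big)_{j,m}.\]
Since $a$ is integral, $\log^+|\sigma\beta_j|_v=\log^+|\tau_j\sigma\alpha-(\sigma a)_v|_v$. Expanding the determinant and comparing with \eqref{eq:U}, we find
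\[\log|\Theta|_v\leq U_v-\sum_{m\in\mathcal{M}}\theta_m\log p\leq U_v-Ns\left(\frac{d}{12p}-1\right)\log p.\]
The weights $w_v$ of the places above $\mathfrak{p}$ add up to $1/[K:\Q]$, and $\log N=s\log(d+1)$. The product formula therefore gives
\[0\leq\frac{Ns}{2}\log(d+1)+NsdR-\frac{Ns}{[K:\Q]}\sum_{\mathfrak{p}\in S}\left(\frac{d}{12p}-1\right)\log p.\]
After division by $Nsd$, this contradicts \eqref{eq:d}.
\end{proof}

\section{The covering radius of an abelian extension}\label{sec:proof}

We now prove Theorem~\ref{tm:radius}. Suppose it fails for an infinite abelian extension $L/K$. There are then a finite set $S\subset\mathcal{P}(L/K)$ and a real number $R$ with
\[r(L)<R<\Lambda_S.\]
We keep the notation $\Sigma$, $s$, $\mathcal{M}$, $N$ of \S\ref{sec:basis}, with $d$ given by Proposition~\ref{prop:relation}, and we set
\[B_0:=\frac N2\log N+NsdR\quad\text{and}\quad B:=B_0+\log d.\]
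As $\Sigma$ is a finite subset of $\Gal(L/K)$, we can also fix a finite extension $F_0\subset L$ of $K$ on which the elements of $\Sigma$ have pairwise distinct restrictions.

In what follows, $F$ is any number field with $F_0\subset F\subset L$, and $D:=[F:\Q]$. We shall bound its root discriminant independently of $F$.

\subsection{Step 1 of the proof of Theorem~\ref{tm:radius}: a linear condition on the adele}
Let $\mathcal{T}_F$ be the set of non-zero vectors $b=(b_\sigma)_{\sigma\in\Sigma}\in F^\Sigma$ such that $h(b_\sigma)\leq B$ for all $\sigma$. For $b\in\mathcal{T}_F$, the map
\[T_b(a):=\sum_{\sigma\in\Sigma}b_\sigma\cdot\sigma a\]
is a continuous endomorphism of the group $\A_F$ which preserves $F$. It thus acts on $\mathcal{X}_F=\A_F/F$, and we let
\[\mathcal{E}_b:=T_b^{-1}\big(\mathcal{B}_F(B)\big)\subset\mathcal{X}_F.\]

\begin{lemma}\label{lm:cover}
The sets $\mathcal{E}_b$, $b\in\mathcal{T}_F$, cover $\mathcal{X}_F$.
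\end{lemma}

\begin{proof}
Let $a\in\A_F$. Since $r(L)<R$, there is $\alpha\in L$ with $h(\alpha-a)\leq R$. By Proposition~\ref{prop:relation}, the $\underline{\alpha}^m$, $m\in\mathcal{M}$, are linearly dependent over $F$.

List the elements of $\mathcal{M}$ by non-decreasing total degree. Let $m^0$ be the first one such that $\underline{\alpha}^{m^0}$ lies in the $F$-span of its predecessors, and let $\mathcal{I}$ be the set of exponents preceding $m^0$. Then $m^0\neq0$, both $\mathcal{I}$ and $\mathcal{I}\cup\{m^0\}$ are lower sets, and the $\underline{\alpha}^m$, $m\in\mathcal{I}$, are independent over $F$. We have a polynomial
\[Q(X)=X^{m^0}+\sum_{m\in\mathcal{I}}c_mX^m\in F[X]\quad\text{with}\quad Q(\underline{\alpha})=0.\]
We set $c_{m^0}:=1$, and $c_m:=0$ for all other exponents $m\notin\mathcal{I}$.

We claim that every coefficient of $\widetilde{Q}(X):=Q(X+\underline{a})\in\A_F[X]$ has height at most $B_0$. Take $\tau_j$, $\Theta$, $y_j$ and $U_v$ as in Lemma~\ref{lm:det}, and fix a place $v$ of $M=F(\alpha)$. The polynomial $\widetilde{Q}_v$ involves only exponents in $\mathcal{I}\cup\{m^0\}$, and its coefficient at $m^0$ is $1$. Since $Q$ has coefficients in $F$, we also have
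\[\widetilde{Q}_v(y_{j,v})=Q(\tau_j\underline{\alpha})=0\quad\text{for all}\ j.\]
By Cramer's rule, each coefficient of $\widetilde{Q}_v$ is, up to sign, the quotient by $\Theta$ of a maximal minor of the matrix $(y_{j,v}^m)_{j,\,m\in\mathcal{I}\cup\{m^0\}}$. By Lemma~\ref{lm:det}, these minors and $\Theta$ itself have absolute value at most $e^{U_v}$. Any coefficient $z$ of $\widetilde{Q}$ thus satisfies
\[\log^+|z_v|_v\leq U_v-\log|\Theta|_v.\]
Summing over $v$ and using the product formula, we get $h(z)\leq B_0$, as claimed.

Let $\delta$ be the total degree of $X^{m^0}$, which is also that of $Q$. The polynomials $Q$ and $\widetilde{Q}$ have the same homogeneous part of degree $\delta$. Hence $h(c_m)\leq B_0$ for all $m$ of total degree $\delta$.

Denote by $(e_\sigma)_\sigma$ the standard basis of $\Z^\Sigma$. Pick $\rho\in\Sigma$ with $m^0_\rho>0$ and let $m':=m^0-e_\rho$. As $m'$ has total degree $\delta-1$, the coefficient of $X^{m'}$ in $\widetilde{Q}$ is
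\[c_{m'}+\sum_{\sigma\in\Sigma}b_\sigma\cdot\sigma a,\quad\text{where}\quad b_\sigma:=(m'_\sigma+1)\,c_{m'+e_\sigma}.\]
If $b_\sigma\neq0$, then $m'_\sigma+1\leq d$, so that $h(b_\sigma)\leq B_0+\log d=B$. Moreover $b_\rho=m^0_\rho\neq0$. Thus $b\in\mathcal{T}_F$ and $h(c_{m'}+T_b(a))\leq B$, which means that the class of $a$ lies in $\mathcal{E}_b$.
\end{proof}

\subsection{Step 2 of the proof of Theorem~\ref{tm:radius}: the measure of one condition}
The endomorphism $T_b$ need not be surjective, so Lemma~\ref{lm:volume} does not directly bound $\mu(\mathcal{E}_b)$. This is where the field $F_0$ is used.

Let $\lambda_1,\ldots,\lambda_k$ be a basis of $F_0$ over $K$, and let $\lambda_1^*,\ldots,\lambda_k^*$ be the dual basis for the trace form. We set
\[B':=kB+\sum_{j=1}^kh(\lambda_j^*)+\log k.\]
Neither $k$ nor $B'$ depends on $F$.

\begin{lemma}\label{lm:measure}
For any $b\in\mathcal{T}_F$, we have $\mu(\mathcal{E}_b)^k\leq\mu(\mathcal{B}_F(B'))$.
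\end{lemma}

\begin{proof}
Index the rows of the square matrices $(\sigma\lambda_j)$ and $(\sigma\lambda_j^*)$ by $\sigma\in\Gal(F_0/K)$. By duality, the transpose of the second is the inverse of the first. As $\Sigma$ injects in $\Gal(F_0/K)$, this gives, for $\rho,\sigma\in\Sigma$,
\begin{equation}\label{eq:dual}
\sum_{j=1}^k\rho(\lambda_j^*)\,\sigma(\lambda_j)=\begin{cases}1&\text{if }\sigma=\rho,\\0&\text{otherwise.}\end{cases}
\end{equation}
Pick $\rho\in\Sigma$ with $b_\rho\neq0$ and consider the continuous homomorphism
\[\Phi:\mathcal{X}_F^k\to\mathcal{X}_F,\qquad\Phi(a_1,\ldots,a_k):=\sum_{j=1}^k\rho(\lambda_j^*)\,T_b(a_j).\]
By \eqref{eq:dual}, we have $\Phi(\lambda_1a,\ldots,\lambda_ka)=b_\rho\cdot\rho a$ for all $a$. Thus $\Phi$ is surjective, and it sends the Haar measure $\mu^{\otimes k}$ to $\mu$.

On the other hand, \eqref{eq:basic} gives $\Phi(\mathcal{E}_b^k)\subset\mathcal{B}_F(B')$. Therefore
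\[\mu(\mathcal{E}_b)^k\leq\mu^{\otimes k}\big(\Phi^{-1}(\mathcal{B}_F(B'))\big)=\mu(\mathcal{B}_F(B')).\qedhere\]
\end{proof}

\subsection{Step 3 of the proof of Theorem~\ref{tm:radius}: conclusion}
By Lemma~\ref{lm:volume}, the set $\mathcal{T}_F$ has at most $(48e^{3B})^{sD}$ elements. By Lemma~\ref{lm:cover}, some $b\in\mathcal{T}_F$ then satisfies $\mu(\mathcal{E}_b)\geq(48e^{3B})^{-sD}$. Lemmas~\ref{lm:measure} and~\ref{lm:volume} now give
\[(48e^{3B})^{-ksD}\leq(6e^{3B'})^D\,|\Delta_F|^{-1/2},\]
that is,
\[|\Delta_F|^{1/D}\leq(48e^{3B})^{2ks}\,(6e^{3B'})^2.\]
The right-hand side does not depend on $F$. Since $L/K$ is infinite, the degree $[F:K]$ can be arbitrarily large, and this contradicts Lemma~\ref{lm:disc}. Theorem~\ref{tm:radius} is proved.

\section{Applications and scope of the hypotheses}\label{sec:applications}

\subsection{Proof of Theorem~\ref{tm:main} and of Corollary~\ref{cor:list}}
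The inequality of Theorem~\ref{tm:main} follows from Theorem~\ref{tm:radius} and Lemma~\ref{lm:reduction}. Apart from finitely many, the primes with $K_\mathfrak{p}\neq\Q_p$ satisfy $N\mathfrak{p}\geq p^2$, so their contribution to $\sum_\mathfrak{p}(\log N\mathfrak{p})/N\mathfrak{p}$ is finite. If the series in the second assertion diverges, we thus have $\gamma(L)=+\infty$, and $L$ is not a Siegel field.

\medskip

We turn to Corollary~\ref{cor:list}. Number fields are Siegel fields by~\cite{BV}. Conversely, $\sum_\mathfrak{p}1/N\mathfrak{p}$ diverges on any set of primes of positive Dirichlet density. It is therefore enough to find such a set on which the ramification index is finite.

In case (1) this is the assumption. By local class field theory, the inertia group at $\mathfrak{p}$ is a quotient of the unit group of $K_\mathfrak{p}$, which is the product of a finite group and a pro-$p$ group. The inertia group is thus finite for all $\mathfrak{p}\nmid\ell$ in case (2), and for all $\mathfrak{p}$ in case (3). In case (4), the ramification index at $\mathfrak{p}$ is at most $[K(\mu_{p^{n(p)}}):K]$. This proves the corollary.

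\medskip

For example, none of the following is a Siegel field:
\begin{itemize}
\item the field $K(\mu_{\ell^\infty})$, and any $\Z_\ell^n$-extension of $K$ with $n\geq1$,
\item the field $K(A[\ell^\infty])$, where $A\neq0$ is an abelian variety with complex multiplication defined over $K$,
\item the maximal abelian pro-$\ell$ extension of $K$,
\item the field generated over $\Q$ by all the roots of unity of prime order.
\end{itemize}

\subsection{The role of the assumptions}\label{sec:scope}
Theorem~\ref{tm:main} is false for finite extensions, where the series diverges although $\gamma(L)$ is finite. It is also false for general Galois extensions. Indeed, in an infinite Hilbert class field tower every prime is unramified, while the root discriminant is constant, so that the tower is a Siegel field.

\medskip

We do not know whether the condition on ramification is necessary. If $\mathfrak{p}$ is infinitely ramified in $L$, then Lemma~\ref{lm:congruence} still applies to the finite extension $F(\alpha)$ of $K$. However, the element $\sigma_\mathfrak{p}$ then depends on $\alpha$ and may act trivially on $F$. In that case Lemma~\ref{lm:measure} fails, since $T_b$ can vanish for a non-zero $b$.

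For the maximal abelian extension, we only obtain that small vectors cannot always be found without new ramification at a fixed finite set of primes.

\begin{corollary}
Let $K$ be a number field and let $R>0$. Let $S$ be a finite set of primes of $K$ with $K_\mathfrak{p}=\Q_p$ and $\sum_{\mathfrak{p}\in S}(\log p)/p>24\,[K:\Q]R$. There is a plane $V\subset(K^\ab)^4$, defined over an abelian extension of $K$ unramified at $S$, with the following property. If $x\in V\setminus\{0\}$ satisfies
\[h_2(x)\leq\frac12h_2(V)+R,\]
then the ratios of the coordinates of $x$ generate an extension of $K$ which is ramified at some prime of $S$.
\end{corollary}

\begin{proof}
Let $L$ be the maximal abelian extension of $K$ unramified at $S$. It contains $\mu_{\ell^\infty}$ for all large $\ell$, so it is infinite. Theorem~\ref{tm:main} gives $\gamma(L)>R$. There is thus a plane in $L^4$ none of whose non-zero vectors satisfies the displayed inequality, and we let $V$ be its span over $K^\ab$.
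\end{proof}

\end{document}
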